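\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}

\begin{document}

\title{A Short Proof of the Gross--Pitaevskii Asymptotics\\
for the Homogeneous Bose Gas at Positive Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Deuchert and Seiringer on
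bosons on a torus in the Gross--Pitaevskii limit. At temperatures up to a multiple
of the critical one, a repulsive interaction with scattering length $\fa$ raises the
free energy density by $4\pi\fa(2\varrho^2-\varrho_0^2)$, and approximate minimizers
have the one-particle density matrix of the ideal gas, both to leading order. Hard
cores are allowed, and our error bounds improve on the original ones. The lower bound
has two steps. By completing two squares we replace the interaction by a function of
the occupation number of one localized orbital, averaged over its position. We then
estimate the expectation of this function by Gaussian concentration.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main result}

\subsection{Background and summary}

A dilute Bose gas with density $\varrho$ and scattering length $\fa$ has ground state
energy density $4\pi\fa\varrho^2$ to leading order, by the work of Dyson \cite{Dy}
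and of Lieb and Yngvason \cite{LY}. In the Gross--Pitaevskii (GP) limit this energy,
taken per particle, is comparable to the gap of the kinetic energy. Lieb and
Seiringer \cite{LS} used this to prove Bose--Einstein condensation (BEC) in the
ground state. A short proof of condensation for integrable potentials was given more
recently in \cite{BBCO}, building on \cite{Br}.

Near the critical temperature a finite fraction of the particles is thermally
excited. Exchange effects then change the interaction energy density to
$4\pi\fa(2\varrho^2-\varrho_0^2)$, where $\varrho_0$ is the condensate density of the
ideal gas. In the thermodynamic limit the corresponding lower bound on the free
energy is due to Seiringer \cite{Se}, and the upper bound to Yin \cite{Yin}, see also
\cite{BBCD}. After treating trapped gases with Yngvason \cite{DSY}, Deuchert and
Seiringer \cite{DS} proved this formula in the GP limit on a torus. They also
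identified the one-particle density matrix of all approximate minimizers, and thereby
established the BEC phase transition in that limit.

Later work in this temperature range includes upper bounds of higher precision
\cite{BDS,CD,BOS} and a detailed description of the Gibbs state in the mean-field
scaling \cite{DNN}. The preprint \cite{OAI} announces a positive condensate fraction
in the thermodynamic limit at some positive temperature. These results do not contain
the theorem of \cite{DS}, and we know of no other proof of it. The original proof
adapts the long argument of \cite{Se} and imports a number of its estimates.

Here we prove the theorem directly. We use no lemma from \cite{DS}, \cite{Se} or
\cite{DSY}, and no result on the ground state energy. The proof needs neither a Dyson
lemma, nor a c-number substitution in the Hamiltonian, nor a localization of the
relative entropy in space, nor a Griffiths argument.

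\subsection{Notation}

Throughout, $C$ denotes positive constants that depend only on the numbers $R_0$ and
$\kappa$ in Theorem~\ref{thm:main}, and $N$ is larger than such a constant. We write
$x\lesssim y$ for $x\le Cy$, and $x=O(y)$ for $|x|\le Cy$. Many-body traces are
denoted by $\Tr$ and one-body traces by $\tr$, and
$\langle A\rangle_\Gamma=\Tr[A\Gamma]$. For operators, $\|\cdot\|$, $\|\cdot\|_1$ and
$\|\cdot\|_2$ are the operator, trace and Hilbert--Schmidt norms. Inner products are
linear in the second entry.

\subsection{The model}

Let $\Lambda=(\mathbb{R}/L\mathbb{Z})^3$ and $\varrho=N/|\Lambda|$. Let
$v:[0,\infty)\to[0,\infty]$ be measurable and zero on $(R_0,\infty)$, and let
$\fa\in[0,R_0]$ be its scattering length. On
$\mathcal{H}_N=L^2_{\mathrm{sym}}(\Lambda^N)$ we consider the quadratic form
\begin{equation}
H_N=\sum_{i=1}^N-\Delta_i+\sum_{i<j}v_N(x_i-x_j)=:\bK+\bV,
\qquad v_N(x)=(N/L)^2\,v(N|x|/L),
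\end{equation}
where $|x|$ is the distance to the origin. The potential $v_N$ has scattering length
$\fa_N=\fa L/N$. Functions supported in a small ball around the origin are regarded
both as functions on $\Lambda$ and on $\mathbb{R}^3$.

Let $\mathcal{S}_N$ be the set of states on $\mathcal{H}_N$ of finite energy, and let
$S(\Gamma)=-\Tr[\Gamma\ln\Gamma]$. The free energy at inverse temperature $\beta$ is
\begin{equation}
F=\inf_{\Gamma\in\mathcal{S}_N}\cF(\Gamma),\qquad
\cF(\Gamma)=\langle H_N\rangle_\Gamma-\beta^{-1}S(\Gamma).
\end{equation}
The infimum is attained by the Gibbs state. The one-particle density matrix (1-pdm)
of $\Gamma$ is $\gamma=N\Tr_{2,\dots,N}\Gamma$. For the ideal gas we write
\begin{equation}
F_0=-\beta^{-1}\ln\Tr_{\mathcal{H}_N}e^{-\beta\bK},\qquad
\Gamma_0=e^{-\beta(\bK-F_0)} .
\end{equation}
The 1-pdm of $\Gamma_0$ is $\gamma_0$, the expected occupation of the constant
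function in $\Gamma_0$ is $N_0$, and $\varrho_0=N_0/|\Lambda|$.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For all $R_0,\kappa>0$ there is a constant $C$ such that the following holds for
$N\ge C$, $L>0$, $\beta\varrho^{2/3}\ge\kappa$ and every $v$ as above. With
$E=4\pi\fa_N|\Lambda|(2\varrho^2-\varrho_0^2)$,
\begin{equation}\label{eq:main1}
|F-F_0-E|\le CL^{-2}N^{1-1/24}.
\end{equation}
If $\delta\ge0$ and $\Gamma\in\mathcal{S}_N$ satisfies
\begin{equation}\label{eq:main2}
\cF(\Gamma)\le F_0+E+\delta L^{-2}N,
\end{equation}
then its 1-pdm satisfies
\begin{equation}\label{eq:main3}
\|\gamma-\gamma_0\|_1\le CN\big(N^{-1/48}+\delta^{1/2}\big).
\end{equation}
\end{theorem}

\subsubsection*{Remarks:}
\begin{enumerate}
\item This contains \cite[Theorem~1.1]{DS}, together with the uniformity in the
temperature and in the scattering length noted after it. The hypothesis
$\cF(\Gamma)=F_0+E(1+\delta(N))$ made there gives \eqref{eq:main2} with
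$\delta=8\pi R_0|\delta(N)|$.
\item In \cite{DS} the exponents $1/24$ and $1/48$ are replaced by numbers below
$4/6885$ and $1/6885$. The power of $\delta$ there is $1/8$, unless $\Gamma$ is
translation invariant. We have not optimized our powers of $N$.
\item For $\delta=o(1)$, \eqref{eq:main3} shows that the constant function carries
$N_0+o(N)$ particles. The condensate fraction and the critical temperature are thus
asymptotically those of the ideal gas.
\item A version with Dirichlet boundary conditions is stated without proof in
\cite{DS}. We do not consider it.
\end{enumerate}

By scaling we may take $L=1$, and we do so from now on. Then
\begin{equation}
\beta^{-1}\lesssim N^{2/3},\qquad \fa_N\lesssim N^{-1},\qquad
E=4\pi\fa_N(2N^2-N_0^2)\lesssim N .
\end{equation}
Momenta range over $2\pi\mathbb{Z}^3$. On Fock space, $a_p$ annihilates the plane
wave $e^{ipx}$, and we set $n_p=a_p^*a_p$ and $a_x=\sum_pe^{ipx}a_p$.

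\subsection{Standard tools}

Besides elementary analysis and operator theory we use the following four facts. The
relative entropy is $S(\Gamma,\Omega)=\Tr[\Gamma(\ln\Gamma-\ln\Omega)]\ge0$.

\begin{enumerate}
\item[(A)] \emph{Scattering length} \cite[Appendix~C]{LSSY}. For $R>R_0/N$,
\begin{equation}\label{eq:scat}
\min\bigg\{\int_{|x|<R}\big(|\nabla\phi|^2+\tfrac12v_N|\phi|^2\big):\
\phi\in H^1,\ \phi=1\text{ on }|x|=R\bigg\}=\frac{4\pi\fa_N}{1-\fa_N/R},
\end{equation}
with a radial minimizer $0\le f_R\le1$. If $v$ is bounded, the solution of
$-2\Delta f+v_Nf=0$ on $\mathbb{R}^3$ that tends to $1$ at infinity is radial with
$0\le f\le1$, and $g=v_Nf$ satisfies
\begin{equation}\label{eq:g}
\int g=8\pi\fa_N,\qquad 1-f(x)=\int\frac{g(y)}{8\pi|x-y|}\de y .
\end{equation}

\item[(B)] \emph{Monotonicity of the relative entropy} \cite{Li}; see
\cite[Section~7]{LNR1} for coherent states. If $\int P(z)\de z=1$ with positive
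operators $P(z)$, and $\zeta_\Gamma(z)=\Tr[P(z)\Gamma]$, then
$\int\zeta_\Gamma\ln(\zeta_\Gamma/\zeta_\Omega)\de z\le S(\Gamma,\Omega)$.

\item[(C)] \emph{Gaussian concentration} \cite[Theorem~5.5]{BLM}. Let
$\xi\in\mathbb{R}^d$ have independent centered Gaussian coordinates with variances at
most $\sigma^2$. If $X$ is a function of $\xi$ with Euclidean Lipschitz constant $k$,
then $\ln\bE e^{\lambda(X-\bE X)}\le\lambda^2k^2\sigma^2/2$ for all
$\lambda\in\mathbb{R}$.

\item[(D)] \emph{Log-concavity} \cite{Ho}. The convolution of two positive
log-concave sequences on $\{0,1,2,\dots\}$ is log-concave.
\end{enumerate}

\subsection{The proof strategy}

The upper bound in Section~\ref{sec:upper} follows \cite{DS} in multiplying the ideal
Gibbs state by a Jastrow factor. We normalize the state as a whole, so that the
entropy is controlled by the operator monotonicity of the logarithm.

The new part is the lower bound in Section~\ref{sec:lower}. We keep three ideas from
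\cite{LSS,Se,DS}: only the kinetic energy of high momenta is used to produce the
scattering length; a state of low free energy has small relative entropy with respect
to an ideal gas; and retaining this relative entropy in the bound gives information on
the 1-pdm.

Let $b_y$ be the field operator restricted to the lowest $M$ modes, with $M$ slightly
larger than $N$. One expects the effective interaction
$4\pi\fa_N\int b_y^{*2}b_y^2\de y$. Its integrand is $M^2m_y(m_y-1)$, where $m_y$ is
the occupation number of a single orbital localized near $y$. On average
$m_y\le N/M\ll1$, so mainly the values $0,1,2$ matter. We therefore replace $m(m-1)$
by
\begin{equation}\label{eq:w}
w(m)=8\big(2^{-m}-1\big)+4m,
\end{equation}
which agrees with it at these three values. This choice serves two purposes. Since
$w$ grows only linearly, the effective interaction can be derived as an operator
inequality, without a priori bounds on three-body terms (Lemma~\ref{lem:op}). Since
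$2^{-m_y}$ has a bounded Lipschitz symbol in terms of coherent states, its expectation
can be estimated by (B) and (C), which gives $2N^2-N_0^2$ (Lemma~\ref{lem:W}).
Section~\ref{sec:pdm} then deduces \eqref{eq:main3} in a few lines.

Several ingredients have precedents. Completing a square in the potential energy is a
key step in \cite{BFS,FS}, and completing one in the kinetic energy with a cubic
operator is the method of \cite{Br,BBCO}. Cutoffs on local particle numbers are used
to construct trial states in \cite{BOS} and in earlier work cited there. Passing to a
classical relative entropy by (B) is taken from \cite{LNR1}, and bounds on 1-pdms by
relative entropies appear in \cite{DSY,DS,LNR2}.

\section{Proof of the upper bound}\label{sec:upper}

\subsection{The trial state}

The state $\Gamma_0=\sum_j\lambda_j|\Psi_j\rangle\langle\Psi_j|$ is diagonal in a
basis of joint eigenvectors $\Psi_j$ of the $n_p$. In its correlation functions the
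created momenta must therefore be a permutation of the annihilated ones. This gives
\begin{equation}\label{eq:dens}
\begin{aligned}
\langle a_x^*a_y^*a_ya_x\rangle_{\Gamma_0}
&\le\Big\langle2\sum_{p\ne q}n_pn_q+\sum_pn_p^2\Big\rangle_{\Gamma_0}
\le2N^2-\langle n_0^2\rangle_{\Gamma_0}\le2N^2-N_0^2,\\
\langle a_x^*a_y^*a_z^*a_za_ya_x\rangle_{\Gamma_0}&\le6N^3 .
\end{aligned}
\end{equation}
Take $R=N^{-3/4}$, extend $f_R$ by $1$ to $\Lambda$, and define
\begin{equation}
J=\prod_{i<j}f_R(x_i-x_j),\quad Z=\langle J^2\rangle_{\Gamma_0},\quad
\Gamma=Z^{-1}J\Gamma_0J,\quad \Gamma'=Z^{-1}\Gamma_0^{1/2}J^2\Gamma_0^{1/2}.
\end{equation}
The trial state is $\Gamma$. Since $1\ge J^2\ge1-\sum_{i<j}\mathbf{1}(|x_i-x_j|<R)$,
\eqref{eq:dens} implies $1\ge Z\ge1-CN^2R^3=1-CN^{-1/4}$.

\subsection{The energy and the entropy}

Let $\bK\Psi_j=e_j\Psi_j$. Integration by parts gives
$\|\nabla(J\Psi_j)\|^2=e_j\|J\Psi_j\|^2+\int|\nabla J|^2|\Psi_j|^2$. Summing with the
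weights $\lambda_j/Z$ we obtain
\begin{equation}\label{eq:up1}
\langle H_N\rangle_\Gamma=\langle\bK\rangle_{\Gamma'}
+Z^{-1}\big\langle|\nabla J|^2+\bV J^2\big\rangle_{\Gamma_0}.
\end{equation}
We have $|\nabla_iJ|\le\sum_{j\ne i}|\nabla f_R(x_i-x_j)|$ and
$J\le f_R(x_i-x_j)$. Hence, by \eqref{eq:dens} and \eqref{eq:scat},
\begin{equation}\label{eq:up2}
\big\langle|\nabla J|^2+\bV J^2\big\rangle_{\Gamma_0}
\le(2N^2-N_0^2)\frac{4\pi\fa_N}{1-\fa_N/R}+6N^3\Big(\int|\nabla f_R|\Big)^2
\le E+CN^{3/4}.
\end{equation}
In the last step we used $(\int|\nabla f_R|)^2\lesssim R^3\fa_N$, which follows from
the Cauchy--Schwarz inequality and \eqref{eq:scat}.

The states $\Gamma$ and $\Gamma'$ have the same nonzero eigenvalues, so
$S(\Gamma)=S(\Gamma')$. Moreover $\Gamma'\le\Gamma_0/Z$, and the operator
monotonicity of the logarithm gives $S(\Gamma',\Gamma_0)\le-\ln Z$. Thus
\begin{equation}
\langle\bK\rangle_{\Gamma'}-\beta^{-1}S(\Gamma)
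=F_0+\beta^{-1}S(\Gamma',\Gamma_0)\le F_0+CN^{2/3-1/4}.
\end{equation}
Together with \eqref{eq:up1} and \eqref{eq:up2}, this proves
\begin{equation}\label{eq:upper}
F\le F_0+E+CN^{3/4}.
\end{equation}

\section{Proof of the lower bound}\label{sec:lower}

\subsection{The reference state and a-priori bounds}

We fix the parameters
\begin{equation}\label{eq:par}
\eps=N^{-1/24},\qquad K=N^{13/36},\qquad T=\max\{\beta^{-1},N^{1/3}\}.
\end{equation}
Thus $N^{1/3}\le T\lesssim N^{2/3}$. The maximum only serves to include very low
temperatures. The number $M$ of momenta with $|p|\le K$ satisfies
$N^{13/12}\lesssim M\lesssim N^{13/12}$. We split the kinetic energy and the particle
number as $\bK=\bK_<+\bK_>$ and $\bN=\bN_<+\bN_>$, according to whether $|p|\le K$ or
$|p|>K$. Note that $\bN_>\le K^{-2}\bK_>$.

Choose $\mu<0$ such that the numbers $\nu_p=(e^{(p^2-\mu)/T}-1)^{-1}$ add up to $N$,
and let $\nu$ be the corresponding Fourier multiplier on $L^2(\Lambda)$. Our
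reference state on Fock space is
\begin{equation}
\Omega=\Xi^{-1}\exp\big(-(\bK_<+\eps\bK_>-\mu\bN)/T\big),
\end{equation}
where $\Xi$ normalizes the trace. For $p\neq0$ we have $\nu_p\le T/p^2$, and
Lemma~\ref{lem:ideal} in the Appendix shows that
\begin{equation}\label{eq:ideal}
\sum_{|p|>K}\nu_p\le1,\qquad \mu N-T\ln\Xi\ge F_0-CN^{5/6}.
\end{equation}

For $\Gamma\in\mathcal{S}_N$ we have
$TS(\Gamma,\Omega)=\langle\bK_<+\eps\bK_>\rangle_\Gamma-TS(\Gamma)-\mu N+T\ln\Xi$.
Since $T\ge\beta^{-1}$ and $S(\Gamma)\ge0$, it follows that
\begin{equation}\label{eq:basic}
TS(\Gamma,\Omega)+\big\langle(1-\eps)\bK_>+\bV\big\rangle_\Gamma
\le\cF(\Gamma)-F_0+CN^{5/6}.
\end{equation}
We call $\Gamma\in\mathcal{S}_N$ \emph{admissible} if $\cF(\Gamma)\le F_0+E+N$. By
\eqref{eq:upper} the interacting Gibbs state is admissible. By \eqref{eq:basic},
every admissible state satisfies
\begin{equation}\label{eq:apriori}
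TS(\Gamma,\Omega)\lesssim N,\qquad
\langle\bN_>\rangle_\Gamma\lesssim NK^{-2}\le N^{1/3}.
\end{equation}

\subsection{The effective interaction}

Write $a_y=b_y+c_y$ with $b_y=\sum_{|p|\le K}e^{ipy}a_p$. Since $[b_y,b_y^*]=M$, the
operator $m_y=M^{-1}b_y^*b_y$ is the occupation number of one normalized orbital. It
satisfies $\int_\Lambda m_y\de y=\bN_</M$. With $w$ from \eqref{eq:w} we define
\begin{equation}\label{eq:W}
\bW=M^2\int_\Lambda w(m_y)\de y=8M^2\int_\Lambda\big(2^{-m_y}-1\big)\de y+4M\bN_< .
\end{equation}

\begin{lemma}\label{lem:op}
As quadratic forms on $\mathcal{H}_N$,
\begin{equation}\label{eq:op}
(1+\eps)\bK_>+\bV\ge4\pi\fa_N\bW-CN^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $v$ is bounded. Indeed, replacing $v$ by $\min\{v,k\}$ lowers
$\bV$ and affects neither $\bW$ nor $C$, and the scattering lengths converge to
$\fa_N$ as $k\to\infty$. To see the latter, note that the minima in \eqref{eq:scat}
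increase with $k$ and are bounded by the one for $v$. A subsequence of the minimizers
converges weakly in $H^1$ and almost everywhere. By weak lower semicontinuity and
Fatou's lemma, the energy of the limit for the potential $v$ is at most the limit of
the minima.

\emph{A bounded pair operator.} We have $w(0)=w(1)=0$, and the second differences of
$w$ are $2^{1-m}\in(0,2]$. Hence $0\le w(m)\le m(m-1)$. Also $w(m)\le4(m-1)$ for
$m\ge1$. We can therefore write $w(m)=m(m-1)\theta(m)$ with $0\le\theta(m)\le1$ and
$m\theta(m)\le4$. The operator $B_y=b_y^2\,\theta(m_y)$ commutes with $a_p$ and
$a_p^*$ for $|p|>K$, and
\[
b_y^{*2}B_y=M^2w(m_y),\qquad B_y^*B_y=M^2w(m_y)\theta(m_y),\qquad
B_y^*b_yb_y^*B_y=M^3m_y(m_y-1)^2\theta(m_y)^2 .
\]
Let $\Psi\in\mathcal{H}_N\cap H^1(\Lambda^N)$ be normalized, and let
$\langle\cdot\rangle$ denote expectations in $\Psi$. The last two identities give
\begin{equation}\label{eq:B}
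\|B_y\|\le4M,\qquad \int\|B_y\Psi\|^2\de y\le\langle\bW\rangle\le4MN,\qquad
\int\|b_y^*B_y\Psi\|^2\de y\le16M^2N .
\end{equation}

\emph{The first square.} Let $f$ and $g$ be as in (A), and let
$\hat g(p)=\int g(x)e^{-ipx}\de x$. Then $\hat g$ is real and
$|\hat g(p)|\le\hat g(0)\lesssim N^{-1}$. Expanding
\[
\frac12\iint v_N(x-y)\,\big\|a_xa_y\Psi-f(x-y)B_y\Psi\big\|^2\de x\de y\ge0
\]
and using \eqref{eq:B}, we find
\begin{equation}\label{eq:sq1}
\langle\bV\rangle\ge\re I-\frac12\langle\bW\rangle\int gf,\qquad
I=\iint g(x-y)\langle a_xa_y\Psi,B_y\Psi\rangle\de x\de y .
\end{equation}
We insert $a_xa_y=b_xa_y+c_xb_y+c_xc_y$ and
\[
\int g(x-y)b_x\de x=\hat g(0)b_y+r_y,\qquad
r_y=\sum_{|p|\le K}\big(\hat g(p)-\hat g(0)\big)e^{ipy}a_p .
\]
This gives $I=\hat g(0)\langle\bW\rangle+I_0+I_1+I_2$, where
\begin{align*}
I_0&=\int\langle r_ya_y\Psi,B_y\Psi\rangle\de y,\\
I_1&=\iint g(x-y)\big\langle(c_x+c_y)\Psi,b_y^*B_y\Psi\big\rangle\de x\de y,\\
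I_2&=\iint g(x-y)\langle c_xc_y\Psi,B_y\Psi\rangle\de x\de y .
\end{align*}
Since $g\ge0$ is even and supported in $|x|\le R_0/N$, we have
$|\hat g(p)-\hat g(0)|\lesssim p^2N^{-3}$. On states with at most $N$ particles,
$r_y$ thus has norm $O(K^2N^{-3}(MN)^{1/2})$. With $\int\|a_y\Psi\|^2\de y=N$,
\eqref{eq:B} and the Cauchy--Schwarz inequality we get
\begin{equation}\label{eq:I01}
|I_0|\lesssim K^2M^{3/2}N^{-2}\lesssim N^{1/2},\qquad
|I_1|\lesssim MN^{-1/2}\langle\bN_>\rangle^{1/2}
\lesssim N^{1/2}+N^{2/3}\langle\bN_>\rangle .
\end{equation}

\emph{The second square.} Let $\hat B_k=\int e^{-iky}B_y\de y$ and
$A_p=\sum_{|q|>K}a_q^*\hat B_{p+q}$. On $\mathcal{H}_N$ this sum is finite, because
there $B_y$ is a trigonometric polynomial in $y$. We have
$I_2=\sum_{|p|>K}\hat g(p)\langle a_p\Psi,A_p\Psi\rangle$, and therefore
\begin{equation}\label{eq:sq2}
\langle\bK_>\rangle+\re I_2\ge-\sum_{|p|>K}G_p\|A_p\Psi\|^2,\qquad
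G_p=\frac{\hat g(p)^2}{4p^2}.
\end{equation}
The relation $a_qa_{q'}^*=\delta_{qq'}+a_{q'}^*a_q$ gives
\[
\|A_p\Psi\|^2=\sum_{|q|>K}\|\hat B_{p+q}\Psi\|^2
+\iint e^{ip(x-y)}\langle B_xc_y\Psi,B_yc_x\Psi\rangle\de x\de y .
\]
By Parseval's identity and \eqref{eq:B}, the first term is at most
$\langle\bW\rangle$. The inner product in the second term has modulus at most
$16M^2\|c_x\Psi\|\,\|c_y\Psi\|$. With $G(x)=\sum_{|p|>K}G_pe^{ipx}$ it follows that
\begin{equation}\label{eq:three}
\sum_{|p|>K}G_p\|A_p\Psi\|^2\le G(0)\langle\bW\rangle
+16M^2\|G\|_{L^1(\Lambda)}\langle\bN_>\rangle .
\end{equation}
Here $\|G\|_{L^1}\le\|G\|_{L^2}\lesssim N^{-2}$, since $\sum_{p\ne0}|p|^{-4}<\infty$.
To bound $G(0)$, note that the periodic Green function $\sum_{p\ne0}p^{-2}e^{ipx}$
differs from $(4\pi|x|)^{-1}$ by a function that has constant Laplacian near the
origin, and hence is bounded there. By \eqref{eq:g},
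\begin{equation}\label{eq:G0}
G(0)\le\frac14\iint\frac{g(x)g(y)}{4\pi|x-y|}\de x\de y+CN^{-2}
=\frac12\int g(1-f)+CN^{-2}.
\end{equation}

\emph{Conclusion.} We combine \eqref{eq:sq1}--\eqref{eq:G0}. Up to $O(N^{-2})$, the
coefficient of $\langle\bW\rangle$ is
$\int g-\frac12\int gf-\frac12\int g(1-f)=4\pi\fa_N$. Since
$N^{-2}\langle\bW\rangle\lesssim N^{1/12}$ and $M^2N^{-2}\lesssim N^{1/6}$, we obtain
\[
\langle\bK_>+\bV\rangle\ge4\pi\fa_N\langle\bW\rangle-CN^{1/2}
-CN^{2/3}\langle\bN_>\rangle .
\]
Finally, $CN^{2/3}\bN_>\le CN^{-1/18}\bK_>\le\eps\bK_>$ for large $N$.
\end{proof}

\subsection{Coherent states and second moments}

We identify $z=(z_p)_{|p|\le K}\in\mathbb{C}^M$ isometrically with the function
$z(y)=\sum_pz_pe^{ipy}$ in $L^2(\Lambda)$. Let $|z\rangle$ be the normalized coherent
state of the modes $|p|\le K$, so that $a_p|z\rangle=z_p|z\rangle$. Let
$P(z)=|z\rangle\langle z|\otimes1$, with the identity acting on the remaining modes.
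Then $\int P(z)\de z=1$, where $\mathrm{d}z$ is $\pi^{-M}$ times Lebesgue measure. We
write $\bE_\Gamma$ for the expectation with respect to the probability density
$\zeta_\Gamma(z)=\Tr[P(z)\Gamma]$.

For $\Gamma\in\mathcal{S}_N$ with 1-pdm $\gamma$ and any matrix $U$ on
$\mathbb{C}^M$,
\begin{equation}\label{eq:symb}
\bE_\Gamma\langle z,Uz\rangle=\tr[U(1+\gamma)],\qquad
\bE_\Gamma\big[2e^{-|z(y)|^2/M}\big]=\langle2^{-m_y}\rangle_\Gamma .
\end{equation}
The first identity follows from $\int z_q\bar z_pP(z)\de z=a_qa_p^*$. For the second,
a unitary change of basis reduces the claim to the single mode $M^{-1/2}b_y$. For one
mode, $\int e^{-|z|^2}|z\rangle\langle z|\de z$ is diagonal in the occupation number
basis, with entries $\frac1{m!}\int_0^\infty r^me^{-2r}\de r=2^{-m-1}$.

For one mode we also have $\langle z|e^{-ha^*a}|z\rangle=\exp(-(1-e^{-h})|z|^2)$.
Under $\bE_\Omega$, the $z_p$ are therefore independent, rotation invariant complex
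Gaussians with $\bE_\Omega|z_p|^2=1+\nu_p$. Jensen's inequality gives
$\bE_\Gamma\ln(e^X\zeta_\Omega/\zeta_\Gamma)\le\ln\bE_\Omega e^X$ for any real
$\zeta_\Gamma$-integrable function $X$. By (B) we conclude that
\begin{equation}\label{eq:ent}
\bE_\Gamma X\le S(\Gamma,\Omega)+\ln\bE_\Omega e^X .
\end{equation}

We first apply \eqref{eq:ent} to a quadratic function. Let $\Pi_r$ be the projection
in $L^2(\Lambda)$ onto the momenta with $r<|p|\le K$.

\begin{lemma}\label{lem:cov}
For $\Gamma\in\mathcal{S}_N$ and $1\le\tau\le r^2\le T$,
\begin{equation}
\|\Pi_r(\gamma-\nu)\Pi_r\|_1\lesssim\tau^{-1}TS(\Gamma,\Omega)+\tau N^{3/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be the sign of the Hermitian matrix $\Pi_r(\gamma-\nu)\Pi_r$. Set
$\sigma=\Pi_r(1+\nu)$ and $\lambda=\tau/(4T)$. From $\nu_p\le T/p^2$ we get
$\lambda\|\sigma\|\le2\lambda T/r^2\le1/2$ and $\tr\sigma^2\lesssim M+T^2$. Since
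$-\ln(1-x)\le x+x^2$ for $|x|\le1/2$,
\[
\ln\bE_\Omega e^{\lambda\langle z,Uz\rangle}
=-\tr\ln\big(1-\lambda\sigma^{1/2}U\sigma^{1/2}\big)
\le\lambda\tr[U\sigma]+\lambda^2\tr\sigma^2 .
\]
Now \eqref{eq:symb} and \eqref{eq:ent} yield
$\tr[U(\gamma-\nu)]\le\lambda^{-1}S(\Gamma,\Omega)+C\lambda(M+T^2)$. The left side is
the trace norm in question, and $M/T+T\lesssim N^{3/4}$.
\end{proof}

Let us record the case $r=\tau=1$. The only momenta not covered by $\Pi_1$ are $p=0$
and $|p|>K$. Using $\tr\gamma=\tr\nu=N$ and \eqref{eq:ideal}, we get for every
$\Gamma\in\mathcal{S}_N$
\begin{equation}\label{eq:D}
\|\Pi_1(\gamma-\nu)\Pi_1\|_1+|\langle n_0\rangle_\Gamma-\nu_0|\lesssim
D(\Gamma):=TS(\Gamma,\Omega)+\langle\bN_>\rangle_\Gamma+N^{3/4}.
\end{equation}
This also compares the two ensembles of the ideal gas. Indeed, $\Omega$ does not
depend on $v$, so \eqref{eq:basic} with $v=0$ and $\Gamma=\Gamma_0$ shows that
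\begin{equation}\label{eq:D0}
D(\Gamma_0)\lesssim N^{5/6},\qquad\text{and hence}\qquad|N_0-\nu_0|\lesssim N^{5/6}.
\end{equation}

\subsection{The interaction energy}

\begin{lemma}\label{lem:W}
Every admissible state satisfies
$\langle\bW\rangle_\Gamma\ge2N^2-N_0^2-C\eps N^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:W}, \eqref{eq:symb} and \eqref{eq:apriori},
\begin{equation}\label{eq:WX}
\langle\bW\rangle_\Gamma=8M^2(\bE_\Gamma X-1)+4MN+O(MN^{1/3}),\qquad
X(z)=2\int_\Lambda e^{-|z(y)|^2/M}\de y .
\end{equation}
Let $\ell=N^{1/6}$, so that $\ell^2\le T$. We decompose $z=u+\xi$, where
$\xi=\Pi_\ell z$ and $u$ contains the momenta $|p|\le\ell$. Define real numbers $s$
and $t$ by
\[
M(1+2s)=\tr[\Pi_\ell(1+\nu)],\qquad 2Mt=\bE_\Gamma\|u\|^2 .
\]
There are $O(N^{1/2})$ momenta with $|p|\le\ell$, and
$\sum_{0<|p|\le\ell}\nu_p\lesssim T\ell\lesssim N^{5/6}$. By \eqref{eq:ideal} and
\eqref{eq:D0} we thus have $\tr[\Pi_\ell\nu]=N-N_0+O(N^{5/6})$. Lemma~\ref{lem:cov}
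with $r=\ell$ and $\tau=N^{1/8}$, together with \eqref{eq:apriori}, gives
$\tr[\Pi_\ell(\gamma-\nu)]=O(N^{7/8})$. By \eqref{eq:symb},
$2Mt=N-\tr[\Pi_\ell\gamma]-\langle\bN_>\rangle_\Gamma+O(N^{1/2})$. Altogether,
\begin{equation}\label{eq:st}
2Ms=N-N_0+O(N^{7/8}),\qquad 2Mt=N_0+O(N^{7/8}).
\end{equation}

Under $\bE_\Omega$ the field $\xi$ is independent of $u$, and each $\xi(y)$ is a
complex Gaussian of variance $M(1+2s)$. Averaging $X$ over this Gaussian field at
fixed $u$ gives
\begin{equation}
Y(u)=\int_\Lambda h\Big(s,\frac{|u(y)|^2}{2M}\Big)\de y,\qquad
h(s,t)=\frac1{1+s}\exp\Big(-\frac t{1+s}\Big).
\end{equation}
The function $x\mapsto2e^{-x^2}$ is $2$-Lipschitz and $|\Lambda|=1$, so $X$ is
$2M^{-1/2}$-Lipschitz on $\mathbb{C}^M$. The real coordinates of $\xi$ have variances
$(1+\nu_p)/2\le T/\ell^2$. We apply (C) at fixed $u$ and then average over $u$, which
gives $\ln\bE_\Omega e^{\lambda(Y-X)}\le2\lambda^2T/(M\ell^2)$. With
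$\lambda=\ell(MN)^{1/2}/T$, \eqref{eq:ent} and \eqref{eq:apriori} imply
\begin{equation}\label{eq:conc}
\bE_\Gamma(Y-X)\le\frac{S(\Gamma,\Omega)}{\lambda}+\frac{2\lambda T}{M\ell^2}
\lesssim\frac1\ell\Big(\frac NM\Big)^{1/2}.
\end{equation}

Since $h$ is convex in its second argument, Jensen's inequality gives
$\bE_\Gamma Y\ge h(s,t)$. In particular, we need to know nothing about the
distribution of $u$ except the number $t$. By \eqref{eq:st} we have
$|s|+|t|\lesssim N/M\lesssim N^{-1/12}$, and Taylor expansion yields
\[
h(s,t)=1-(s+t)+(s+t)^2-\tfrac12t^2+O(N^3/M^3).
\]
Inserting \eqref{eq:st}, we find
\[
8M^2\big(h(s,t)-1\big)+4MN=2N^2-N_0^2+O\big(MN^{7/8}+N^3/M\big).
\]
With \eqref{eq:WX} and \eqref{eq:conc} this shows that
\[
\langle\bW\rangle_\Gamma\ge2N^2-N_0^2
-C\big(MN^{7/8}+N^3/M+M^{3/2}N^{1/2}/\ell\big).
\]
The three errors are of order $N^{47/24}$, $N^{46/24}$ and $N^{47/24}$, and
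$\eps N^2=N^{47/24}$.
\end{proof}

\subsection{The final lower bound}

Let $\Gamma$ be admissible. Since
$(1-\eps)\bK_>+\bV\ge(1-2\eps)[(1+\eps)\bK_>+\bV]$, Lemmas~\ref{lem:op}
and~\ref{lem:W} give $\langle(1-\eps)\bK_>+\bV\rangle_\Gamma\ge E-C\eps N$. We insert
this into \eqref{eq:basic} and obtain
\begin{equation}\label{eq:lower}
\cF(\Gamma)\ge F_0+E+TS(\Gamma,\Omega)-C\eps N .
\end{equation}
Applied to the Gibbs state and combined with \eqref{eq:upper}, this proves
\eqref{eq:main1}.

\section{Proof of the asymptotics of the one-particle density matrix}\label{sec:pdm}

We claim that every $\Gamma\in\mathcal{S}_N$ satisfies
\begin{equation}\label{eq:pdm}
\|\gamma-\nu\|_1\lesssim D(\Gamma)+\big(ND(\Gamma)\big)^{1/2}.
\end{equation}
Write $1=P_0+\Pi_1+Q$, where $P_0$ projects onto the constant function and $Q$ onto
the momenta $|p|>K$. By \eqref{eq:D} and
$\|Q(\gamma-\nu)Q\|_1\le\langle\bN_>\rangle_\Gamma+1$, the three diagonal blocks of
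$\gamma-\nu$ have trace norm $O(D(\Gamma))$. The off-diagonal blocks of $\nu$ vanish.
For those of $\gamma$ we have
\begin{align*}
\|(1-Q)\gamma Q\|_1&\le\|\gamma^{1/2}\|_2\,\|\gamma^{1/2}Q\|_2
=\big(N\langle\bN_>\rangle_\Gamma\big)^{1/2},\\
\|P_0\gamma\Pi_1\|_1&=\|P_0\gamma\Pi_1\|\le N^{1/2}\|\Pi_1\gamma\Pi_1\|^{1/2}
\lesssim N^{1/2}\big(T+D(\Gamma)\big)^{1/2}.
\end{align*}
The second line uses that $P_0$ has rank one, that $\|\Pi_1\nu\|\le T$, and
\eqref{eq:D}. Since $T\lesssim N^{3/4}\le D(\Gamma)$, the claim follows.

Now assume \eqref{eq:main2}. If $\delta>1$, then \eqref{eq:main3} holds because
$\|\gamma-\gamma_0\|_1\le2N$. If $\delta\le1$, then $\Gamma$ is admissible, and
\eqref{eq:lower} and \eqref{eq:apriori} give $D(\Gamma)\lesssim(\eps+\delta)N$. By
\eqref{eq:D0} we also have $D(\Gamma_0)\lesssim\eps N$. Applying \eqref{eq:pdm} to
both states, we arrive at
\[
\|\gamma-\gamma_0\|_1\le\|\gamma-\nu\|_1+\|\gamma_0-\nu\|_1
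\lesssim N(\eps+\delta)^{1/2}.
\]
This is \eqref{eq:main3}, and Theorem~\ref{thm:main} is proved. \qed

\appendix
\section{Two estimates for the ideal Bose gas}

The comparison of canonical and grand canonical free energies used below is known,
see \cite[Appendix~A]{DSY}. We include a proof.

\begin{lemma}\label{lem:ideal}
With the parameters \eqref{eq:par}, both inequalities in \eqref{eq:ideal} hold.
\end{lemma}

\begin{proof}
We use that $\sum_{p\ne0}e^{-xp^2}\lesssim x^{-3/2}$ for all $x>0$. Since
$N^{1/72}\lesssim\eps K^2/T$, we have for large $N$
\begin{equation}\label{eq:tail}
\sum_{|p|>K}\frac1{e^{\eps p^2/T}-1}\le Ce^{-\eps K^2/(2T)}(T/\eps)^{3/2}\le1 .
\end{equation}
As $\mu<0$, this gives the first inequality. Let
$\Xi_0=\prod_p(1-e^{-(p^2-\mu)/T})^{-1}$ be the grand canonical partition function of
the ideal gas. From \eqref{eq:tail} and $-\ln(1-e^{-x})\le(e^x-1)^{-1}$ we also get
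$\ln\Xi\le\ln\Xi_0+1$.

Let $Z_n=\Tr_{\mathcal{H}_n}e^{-\bK/T}$. The numbers $q_n=e^{\mu n/T}Z_n/\Xi_0>0$
form the distribution of a sum of independent geometric random variables with means
$\nu_p$, and this sum has mean $N$. By (D) and a passage to the limit,
$n\mapsto\ln q_n$ is concave. Jensen's inequality gives
\[
-\ln q_N\le-\sum_nq_n\ln q_n\le1+\ln(N+1),
\]
where the second bound holds because the geometric distribution maximizes the entropy
at a given mean. Therefore
\begin{equation}\label{eq:ens}
\mu N-T\ln\Xi\ge-T\ln Z_N+T\ln q_N-T\ge-T\ln Z_N-CN^{2/3}\ln N .
\end{equation}
If $T=\beta^{-1}$, then $-T\ln Z_N=F_0$ and we are done. Otherwise $T=N^{1/3}$.
Dropping the constraint $\sum_{p\neq0}n_p\le N$ in $Z_N$, we find
\[
T\ln Z_N\le-T\sum_{p\ne0}\ln\big(1-e^{-p^2/T}\big)
=T\sum_{k\ge1}\frac1k\sum_{p\ne0}e^{-kp^2/T}\lesssim T^{5/2}=N^{5/6}.
\]
Since $F_0\le0$, \eqref{eq:ens} gives the second inequality in this case as well.
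\end{proof}

\end{document}
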